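\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\op}{o_{\Pr}}
\newcommand{\Op}{O_{\Pr}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bX}{\bm{X}}

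\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}

\title{Testing for a change in the copula under summable mixing and without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The change-point test of B\"ucher, Kojadinovic, Rohmer and Segers is known to be valid for $d$-variate series with a smooth copula and strong mixing coefficients $\alpha_r=O(r^{-a})$, $a>3+3d/2$, provided that the bootstrap bandwidth grows polynomially slower than $\sqrt n$. We show that $\sum_r\alpha_r<\infty$ suffices, in every dimension, for every diverging bandwidth of order $o(n)$ and for multipliers that are merely uniformly square integrable. No slower mixing rate will do. The proof rests on a maximal inequality without logarithmic loss, which also yields the empirical central limit theorem under summable strong mixing. The original resampling schemes are shown to be valid for every absolutely continuous copula. An example shows that a singular component can cause inconsistency, and a derivative-free scheme is given that is valid for all copulas.
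\end{abstract}

\section{Introduction}

Let $\bX_1,\dots,\bX_n$ be a stretch of a $d$-variate time series, $d\ge2$, and consider the hypothesis
\[
H_0:\ \bX_1,\dots,\bX_n \text{ share one c.d.f.\ } F .
\]
If the margins $F_1,\dots,F_d$ are continuous, then $F=C(F_1,\dots,F_d)$ for exactly one copula $C$. \citet{BKRS} proposed a test of $H_0$ aimed at changes in $C$. It compares the empirical copulas on both sides of each candidate change-point and is calibrated by a multiplier bootstrap. For serially dependent data, their validity results (Propositions~4.2 and~4.3 there) need three assumptions. The strong mixing coefficients must satisfy $\alpha_r=O(r^{-a})$ with $a>3+3d/2$. The multipliers must have bounded moments of all orders and a bandwidth $\ell_n=O(n^{1/2-\gamma})$, $\gamma>0$. The copula must have continuous partial derivatives.

The first two assumptions come from the multiplier central limit theorem of \citet{BK}, which builds on \citet{Buh} and \citet{BR}; see \citet{Pel} for the related block bootstrap. Even without resampling, the weakest strong mixing condition under which the empirical process is known to converge is, as far as we are aware, $\alpha_r=O(r^{-a})$ with $a>1$. It is due to \citet[Chapter~7]{Rio00} and was carried over to the sequential process by \citet{Buc}; for general function classes, see \citet{SS}. For a single indicator function, summability of the $\alpha_r$ is enough, and this is known to be sharp \citep{DMR}. For the process, summability was known to suffice for the larger coefficients of absolute regularity \citep{Rio98}. Concerning the third assumption, \citet{BSV} obtain convergence in a weaker metric when the derivatives exist and are continuous outside a Lebesgue null set. This does not cover the statistic at hand, which integrates with respect to the empirical copula and hence may put mass on the exceptional set.

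Our aim is to find out how much of these assumptions is needed. The answers are as follows.
\begin{enumerate}[(i)]
\item The sequential empirical process converges as soon as $\sum_r\alpha_r<\infty$. For every nonsummable rate, there is a series for which the test statistic is not even tight.
\item Under the same condition, the multiplier bootstrap is valid whenever $\ell_n\to\infty$ and $\ell_n=o(n)$. Only uniform square integrability of the multipliers is required.
\item Both resampling schemes of \citet{BKRS} are valid if $C$ is differentiable $C$-almost everywhere, in particular if $C$ has a density. A third scheme is valid without any condition on $C$.
\end{enumerate}

Section~\ref{sec:test} recalls the statistic. Its behavior under $H_0$ is the subject of Section~\ref{sec:large}, resampling is treated in Section~\ref{sec:res}, and Section~\ref{sec:concl} lists what remains open. All proofs are in the Appendices.

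Weak convergence, written $\leadsto$, is that of \citet{VW}, and processes are regarded as elements of spaces of bounded functions with the supremum norm $\|\cdot\|_\infty$. We write $|\cdot|_p$ for the $\ell^p$-norm of a vector and $|I|$ for the cardinality of a set. All c.d.f.s, including copulas, are defined on the whole of $\R^d$, so that $|C(\bu)-C(\bv)|\le|\bu-\bv|_1$ everywhere.

\section{Test statistic}
\label{sec:test}

Put $U_{ij}=F_j(X_{ij})$. For $1\le k\le l\le n$, let $H_{k:l}$ be the empirical c.d.f.\ of $\bU_k,\dots,\bU_l$, with margins $H_{k:l,j}$. The rescaled ranks $\hat U_{ij}^{k:l}=H_{k:l,j}(U_{ij})$ are observable, and the empirical copula of the subsample is
\[
C_{k:l}(\bu)=\frac1{l-k+1}\sum_{i=k}^l\1(\hat{\bU}_i^{k:l}\le\bu).
\]
Let $\Delta=\{(s,t):0\le s\le t\le1\}$ and $\lambda_n(s,t)=(\ip{nt}-\ip{ns})/n$. Whenever $(s,t)$ and $(k,l)$ occur together, $k=\ip{ns}+1$ and $l=\ip{nt}$. Terms attached to an empty subsample are zero.

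For a bounded Borel function $f$ on $[0,1]^{d+1}$ and the c.d.f.\ $G$ of a law on $[0,1]^d$, set
\[
\|f\|_G^2=\sup_{s\in[0,1]}\int f(s,\bu)^2\,\dd G(\bu).
\]
The statistic of \citet{BKRS} is $S_n=\|\D_n\|_{C_{1:n}}^2$, where
\[
\D_n(s,\bu)=\sqrt n\,\lambda_n(0,s)\,\lambda_n(s,1)\,\{C_{1:\ip{ns}}(\bu)-C_{\ip{ns}+1:n}(\bu)\}.
\]

\section{Large-sample distribution}
\label{sec:large}

For $\sigma$-fields $\mathcal A$ and $\mathcal B$, let $\alpha(\mathcal A,\mathcal B)$ be the supremum of $|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over $A\in\mathcal A$ and $B\in\mathcal B$. The coefficient $\alpha_r$ is its value for the $\sigma$-fields generated by $(\bX_i)_{i\le0}$ and $(\bX_i)_{i\ge r}$.

\begin{cond}
\label{cond:mix}
The sequence $(\bX_i)_{i\in\Z}$ is strictly stationary with continuous margins, and $\sigma^2:=1+\sum_{r\ge1}\alpha_r<\infty$.
\end{cond}

Everything below is derived from a bound on weighted sums. For $\ba\in\R^n$, let
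\[
\Lambda(\ba)=\max_{1\le k\le l\le n}\ \sup_{\bu}\ \Bigl|\sum_{i=k}^la_i\{\1(\bU_i\le\bu)-C(\bu)\}\Bigr|.
\]

\begin{prop}
\label{prop:max}
There is a constant $K_d$, depending only on $d$, such that, under Condition~\ref{cond:mix},
\[
\Ex\Lambda(\ba)^2\le K_d\,\sigma^2\,|\ba|_2^2\qquad\text{for all } n\ge1 \text{ and } \ba\in\R^n .
\]
Moreover, the family $\{\Lambda(\ba)^2: n\ge1,\ \ba\in\R^n,\ |\ba|_2\le1\}$ is uniformly integrable.
\end{prop}

The proposition also holds for $d=1$, as does part~(i) of Proposition~\ref{prop:weak} below. The corresponding bound of \citet[Proposition~7.1]{Rio00}, for $d=1$, equal weights and the full sample, has an additional factor of order $(\log n)^2$. Our proof chains blocks of observations and pays for their dependence at every level of the chain. The point is that, after truncation, the increments of one block at a fine level form a vector of small Euclidean norm. The price is proportional to that norm, whatever the number of increments, and so the prices are summable over the levels.

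For $(s,t,\bu)\in\Delta\times[0,1]^d$, define
\[
\B_n(s,t,\bu)=\sqrt n\,\lambda_n(s,t)\,(H_{k:l}-C)(\bu),\qquad
\Cb_n(s,t,\bu)=\sqrt n\,\lambda_n(s,t)\,(C_{k:l}-C)(\bu).
\]
Then
\begin{equation}
\label{eq:Dn}
\D_n(s,\bu)=\lambda_n(s,1)\,\Cb_n(0,s,\bu)-\lambda_n(0,s)\,\Cb_n(s,1,\bu).
\end{equation}
Let $\B_C(s,t,\bu)=\Z_C(t,\bu)-\Z_C(s,\bu)$, where $\Z_C$ is centered and Gaussian with
\[
\cov\{\Z_C(s,\bu),\Z_C(t,\bv)\}=\min(s,t)\sum_{r\in\Z}\cov\{\1(\bU_0\le\bu),\1(\bU_r\le\bv)\}.
\]
Let $\bu^{(j)}$ be obtained from $\bu$ by setting all coordinates but the $j$th equal to one. For a function $f$ whose last argument is $\bu$, collect its margins in
\[
f^\sharp(\cdot,\bu)=\bigl(f(\cdot,\bu^{(1)}),\dots,f(\cdot,\bu^{(d)})\bigr).
\]
Write $\dot C_j=\partial C/\partial u_j$, with the value zero where $u_j\in\{0,1\}$ or where the derivative does not exist. The candidate limits are
\begin{gather*}
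\Cb_C(s,t,\bu)=\B_C(s,t,\bu)-\sum_{j=1}^d\dot C_j(\bu)\,\B_C(s,t,\bu^{(j)}),\\
\D_C(s,\bu)=\Cb_C(0,s,\bu)-s\,\Cb_C(0,1,\bu),\qquad S=\|\D_C\|_C^2 .
\end{gather*}
The following condition of \citet{Seg} will be needed only for uniform convergence of copula processes, not for the test.

\begin{cond}
\label{cond:pd}
Each $\dot C_j$ exists and is continuous on $\{\bu\in[0,1]^d:0<u_j<1\}$.
\end{cond}

\begin{prop}
\label{prop:weak}
Assume Condition~\ref{cond:mix}.
\begin{enumerate}[(i)]
\item We have $\B_n\leadsto\B_C$, and $\B_C$ has continuous trajectories.
\item For every copula $C$, uniformly on $\Delta\times[0,1]^d$ and with $\lambda=\lambda_n(s,t)$,
\begin{equation}
\label{eq:rep}
\Cb_n(s,t,\bu)=\B_n(s,t,\bu)+\sqrt n\,\lambda\Bigl\{C\Bigl(\bu-\frac{\B_n^\sharp(s,t,\bu)}{\sqrt n\,\lambda}\Bigr)-C(\bu)\Bigr\}+\op(1).
\end{equation}
\item Under Condition~\ref{cond:pd}, the second term in~\eqref{eq:rep} is $-\sum_j\dot C_j(\bu)\,\B_n(s,t,\bu^{(j)})+\op(1)$, uniformly. Hence $\Cb_n\leadsto\Cb_C$ and $\D_n\leadsto\D_C$.
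\end{enumerate}
\end{prop}

Summability is the exact requirement on the rate, already for the independence copula and in the absence of ties.

\begin{prop}
\label{prop:sharp}
Let $(c_r)_{r\ge1}$ be positive and nonincreasing with $\sum_rc_r=\infty$. There is a strictly stationary $d$-variate sequence with $\alpha_r\le c_r$ for all $r$, whose copula is the independence copula and each of whose component series is i.i.d.\ uniform, such that no subsequence of $(S_n)$ is tight.
\end{prop}

\section{Resampling}
\label{sec:res}

\subsection{Multiplier sequences}

Consider the following properties of an array $(\xi_{i,n})_{i\in\Z,\,n\ge1}$.
\begin{enumerate}[({N}1)]
\item Each row is strictly stationary and independent of the data, with mean zero and variance one, and $\{\xi_{0,n}^2:n\ge1\}$ is uniformly integrable.
\item For some $0\le\ell_n=o(n)$, the families $(\xi_{i,n})_{i\le0}$ and $(\xi_{i,n})_{i>\ell_n}$ are independent.
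\item $\Ex(\xi_{0,n}\xi_{1,n})\to1$.
\end{enumerate}
The $\ell_n$-dependent multipliers of \citet{BKRS} have covariances $\varphi(r/\ell_n)$ with $\varphi$ continuous at zero and $\varphi(0)=1$. They satisfy (N1)--(N3) for every $\ell_n\to\infty$ with $\ell_n=o(n)$. Any fixed i.i.d.\ sequence with mean zero and variance one, independent of the data, satisfies (N1) and (N2).

\subsection{Computing p-values via resampling}

Fix $M\ge1$ and let $(\xi_{i,n}^{(m)})$, $m=1,\dots,M$, be independent copies of the array, jointly independent of the data. The two schemes of \citet{BKRS} start from
\begin{align*}
\hat\B_n^{(m)}(s,t,\bu)&=\frac1{\sqrt n}\sum_{i=k}^l\xi_{i,n}^{(m)}\{\1(\hat{\bU}_i^{1:n}\le\bu)-C_{1:n}(\bu)\},\\
\check\B_n^{(m)}(s,t,\bu)&=\frac1{\sqrt n}\sum_{i=k}^l\xi_{i,n}^{(m)}\{\1(\hat{\bU}_i^{k:l}\le\bu)-C_{k:l}(\bu)\}.
\end{align*}
With $h=\min\{(l-k+1)^{-1/2},1/2\}$ and unit vectors $\bm e_j$, the derivatives are estimated by
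\[
\dot C_{j,k:l}(\bu)=\frac{C_{k:l}(\bu+h\bm e_j)-C_{k:l}(\bu-h\bm e_j)}{\min(u_j+h,1)-\max(u_j-h,0)},
\]
and one puts
\begin{align*}
\hat\Cb_n^{(m)}(s,t,\bu)&=\hat\B_n^{(m)}(s,t,\bu)-\textstyle\sum_j\dot C_{j,1:n}(\bu)\,\hat\B_n^{(m)}(s,t,\bu^{(j)}),\\
\check\Cb_n^{(m)}(s,t,\bu)&=\check\B_n^{(m)}(s,t,\bu)-\textstyle\sum_j\dot C_{j,k:l}(\bu)\,\check\B_n^{(m)}(s,t,\bu^{(j)}).
\end{align*}
Substituting these for $\Cb_n$ in~\eqref{eq:Dn} gives $\hat\D_n^{(m)}$ and $\check\D_n^{(m)}$. The replicates of the statistic are $\hat S_n^{(m)}=\|\hat\D_n^{(m)}\|_{C_{1:n}}^2$ and $\check S_n^{(m)}=\|\check\D_n^{(m)}\|_{C_{1:n}}^2$.

We add a third scheme, which does not linearize $C$. For a c.d.f.\ $G$, a function $f$ on $[0,1]^{d+1}$ and $\lambda=\lambda_n(0,s)$, let
\begin{equation}
\label{eq:Psi}
\Psi_n^G(f)(s,\bu)=f(s,\bu)+\sqrt n\,\lambda(1-\lambda)\Bigl\{G\Bigl(\bu-\frac{f^\sharp(s,\bu)}{\sqrt n\,\lambda}\Bigr)-G\Bigl(\bu+\frac{f^\sharp(s,\bu)}{\sqrt n\,(1-\lambda)}\Bigr)\Bigr\},
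\end{equation}
the second term being zero if $\lambda\in\{0,1\}$. With $\hat\A_n^{(m)}(s,\bu)=\hat\B_n^{(m)}(0,s,\bu)-\lambda\,\hat\B_n^{(m)}(0,1,\bu)$, define
\[
\breve\D_n^{(m)}=\Psi_n^{C_{1:n}}(\hat\A_n^{(m)}),\qquad
\breve S_n^{(m)}=\|\breve\D_n^{(m)}\|_{C_{1:n}}^2,\qquad
\breve p_n(\eps)=\frac1M\sum_{m=1}^M\1(\breve S_n^{(m)}\ge S_n-\eps).
\]
The ordinary p-value is $\breve p_n(0)$.

The construction is related to the direct multiplier method of \citet{BD} and to the numerical delta method \citep{Dum,HL}. The latter requires directional differentiability and steps of larger order than $n^{-1/2}$. Here the steps are of order $n^{-1/2}$ exactly. This works because, at that scale, the increments of $C_{1:n}$ around $\hat{\bU}_i^{1:n}$ reproduce those of $C$ around the unobserved point $\bU_i$, however irregular $C$ is.

\subsection{Asymptotic validity of the resampling schemes}

\begin{cond}
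\label{cond:mult}
Condition~\ref{cond:mix}, (N1) and (N2) hold. In addition, either (N3) holds or the $\bX_i$ are independent.
\end{cond}

We call $Y_n^{(m)}$ \emph{valid for $Y_n$, with limit $Y$,} if $(Y_n,Y_n^{(1)},\dots,Y_n^{(M)})$ converges weakly to a vector of $M+1$ independent copies of $Y$.

\begin{prop}
\label{prop:proc}
Assume Condition~\ref{cond:mult}.
\begin{enumerate}[(i)]
\item Both $\hat\B_n^{(m)}$ and $\check\B_n^{(m)}$ are valid for $\B_n$, with limit $\B_C$.
\item Under Condition~\ref{cond:pd}, both $\hat\D_n^{(m)}$ and $\check\D_n^{(m)}$ are valid for $\D_n$, with limit $\D_C$, and $\hat\Cb_n^{(m)}$ is valid for $\Cb_n$, with limit $\Cb_C$. So is $\check\Cb_n^{(m)}$ if, in addition,
\begin{equation}
\label{eq:ties}
T_{1:n}^2\max_{1\le i\le n}|\xi_{i,n}|=\op(\sqrt n),
\end{equation}
where $T_{k:l}$ is the largest number of equal values within one component of $\bU_k,\dots,\bU_l$.
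\end{enumerate}
\end{prop}

The proviso~\eqref{eq:ties} plays no role for the test. It appears because ties can make $\dot C_{j,k:l}$ large on short subsamples. It holds automatically if there are no ties, and also under the assumptions of \citet{BKRS}; see the end of Appendix~\ref{app:weak}.

\begin{prop}
\label{prop:ae}
Assume Condition~\ref{cond:mult}.
\begin{enumerate}[(i)]
\item If $C$ is differentiable at $C$-almost every point, then both $\hat S_n^{(m)}$ and $\check S_n^{(m)}$ are valid for $S_n$, with limit $S$.
\item If the $\bX_i$ are independent with copula $C(u_1,u_2)=\{\min(u_1,u_2)+u_1u_2\}/2$, then $S_n$ and $\hat S_n^{(m)}$ converge weakly to different laws.
\end{enumerate}
\end{prop}

The hypothesis in~(i) follows from Condition~\ref{cond:pd}. Since copulas are Lipschitz, Rademacher's theorem shows that it also holds for every absolutely continuous copula.

The third scheme needs no such hypothesis. To obtain an exact asymptotic level, rather than an upper bound, we use a nondegeneracy condition.

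\begin{cond}
\label{cond:nd}
For some $\bu_0$ in the support of $C$, the variable $\B_C(0,1,\bu_0)$ does not belong to the closed linear span of the variables $\B_C(0,1,\bu^{(j)})$, $\bu\in[0,1]^d$, $1\le j\le d$.
\end{cond}

For independent observations, this says that $\1(\cdot\le\bu_0)$ is not a limit in $L^2(C)$ of sums of functions of one coordinate. It then holds as soon as $\dd C$ dominates a positive multiple of Lebesgue measure on some open box, as it does in Proposition~\ref{prop:ae}(ii).

\begin{prop}
\label{prop:all}
Assume Condition~\ref{cond:mult} and let $C$ be arbitrary. Every subsequence has a further subsequence along which $(S_n,\breve S_n^{(1)},\dots,\breve S_n^{(M)})$ converges weakly to a vector with i.i.d.\ components. For all $\gamma\in(0,1)$ and $\eps>0$,
\[
\limsup_{n\to\infty}\Pr\{\breve p_n(\eps)\le\gamma\}\le\frac{\ip{M\gamma}+1}{M+1}.
\]
Under Condition~\ref{cond:nd}, all the limit laws are continuous, and $\Pr\{\breve p_n(0)\le\gamma\}$ converges to the right-hand side.
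\end{prop}

Subsequences are used because we do not claim that $S_n$ has a limit for every copula. The statements on the level concern the full sequence.

\section{Conclusion}
\label{sec:concl}

Among rate conditions on the strong mixing coefficients, summability is necessary and sufficient for the null asymptotics of $S_n$. Resampling costs nothing more, over the whole range $\ell_n\to\infty$, $\ell_n=o(n)$. Smoothness of the copula is needed only if one insists on estimating its derivatives. Propositions~\ref{prop:max}, \ref{prop:weak}(i) and~\ref{prop:proc}(i) are not specific to this test and apply to other procedures based on the empirical c.d.f.

Three questions are not addressed here: bandwidths chosen from the data, the behavior of the third scheme under alternatives, and its performance in finite samples.

\appendix

\section{Proof of Proposition~\ref{prop:max}}
\label{app:max}

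The symbol $\lesssim$ hides constants that depend only on $d$. Let $\mu$ be the law of $\bU_0$. Since $(\alpha_r)$ is nonincreasing and summable, $r\alpha_r\le\sigma^2$ and $r\alpha_r\to0$. We use the inequality of \citet{Ibr}: if $Y$ and $Z$ are real, bounded, and measurable with respect to $\mathcal A$ and $\mathcal B$, respectively, then
\begin{equation}
\label{eq:cov}
|\cov(Y,Z)|\le4\,\alpha(\mathcal A,\mathcal B)\,\|Y\|_\infty\|Z\|_\infty .
\end{equation}

The first lemma is, up to the constant, a special case of the covariance inequality for Hilbert spaces of \citet{DP}. We prove it with a Riesz product, a classical device for inequalities of Grothendieck type.

\begin{lem}
\label{lem:riesz}
If $\bm W$ is a $\mathcal B$-measurable random vector in $\R^N$ with $|\bm W|_2\le b$, then $\Ex|\Ex(\bm W\mid\mathcal A)-\Ex\bm W|_\infty\le7\,b\,\alpha(\mathcal A,\mathcal B)$.
\end{lem}

\begin{proof}
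The left-hand side equals $\sum_j\cov(\eta_j,W_j)$ for an $\mathcal A$-measurable vector $\bm\eta$ with values in $\{\pm\bm e_1,\dots,\pm\bm e_N\}$. For $\eps\in\{-1,1\}^N$, put
\[
Y_\eps=\sum_j\eps_j\eta_j,\qquad Z_\eps=b\operatorname{Im}\prod_j(1+\mathrm i\,\eps_jW_j/b).
\]
Then $|Y_\eps|=1$ and $|Z_\eps|\le b\prod_j(1+W_j^2/b^2)^{1/2}\le b\sqrt e$. The average of $\eps_jZ_\eps$ over $\eps$ is $W_j$. Hence the average of $\cov(Y_\eps,Z_\eps)$ is $\sum_j\cov(\eta_j,W_j)$. Apply~\eqref{eq:cov} and note that $4\sqrt e<7$.
\end{proof}

\begin{lem}
\label{lem:finite}
Let $I_1,\dots,I_J$ be consecutive intervals of integers with $\sum_{p<J}\alpha_{|I_p|}\le1$, and let $\DD$ be a finite set. For $A\in\DD$, let $Z_p(A)$ be a measurable function of $(\bU_i)_{i\in I_p}$. Suppose that, for all $p$ and $A$,
\[
|Z_p(A)|\le\tau,\qquad\sum_{A\in\DD}Z_p(A)^2\le b^2,\qquad\sum_{p=1}^J\Ex Z_p(A)^2\le v .
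\]
Then
\[
\Ex\max_{q\le J}\max_{A\in\DD}\Bigl|\sum_{p\le q}\{Z_p(A)-\Ex Z_p(A)\}\Bigr|\le4\{\tau(1+\log|\DD|)+v/\tau+14b\}.
\]
\end{lem}

\begin{proof}
At the price of the factor $4$, we may restrict $p$ to one parity and replace the absolute value by the positive part. Let $\GG_p$ be generated by the observations in $I_1\cup\dots\cup I_p$, and trivial for $p\le0$. Put $W_p=Z_p+Z_p^2/\tau$ and decompose
\[
Z_p-\Ex Z_p=\{Z_p-\Ex(W_p\mid\GG_{p-2})\}+\{\Ex(W_p\mid\GG_{p-2})-\Ex W_p\}+\Ex Z_p^2/\tau .
\]
As $e^x\le1+x+x^2$ for $|x|\le1$, we have $\Ex(e^{Z_p/\tau}\mid\GG_{p-2})\le\exp\{\Ex(W_p\mid\GG_{p-2})/\tau\}$. For each $A$, the partial sums of the first term, divided by $\tau$ and exponentiated, thus form a positive supermartingale starting at one. The maximum of these partial sums over $q$ and $A$ therefore exceeds $\tau x$ with probability at most $|\DD|e^{-x}$, and its positive part has mean at most $\tau(1+\log|\DD|)$.

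Since $\sum_AW_p(A)^2\le4b^2$, Lemma~\ref{lem:riesz} bounds the contribution of the second term by $14b\sum_{p\ge3}\alpha_{|I_{p-1}|}\le14b$. The third term contributes at most $v/\tau$.
\end{proof}

Next, in the spirit of \citet[Chapter~7]{Rio00}, we construct a grid adapted to the variances. For Borel sets $B\subset(0,1]^d$ and $r\in\Z$, let
\[
\rho_r(B)=\sup\bigl\{\cov\{f(\bU_0),g(\bU_r)\}:|f|,|g|\le\1_B\bigr\},\qquad
\rho(B)=\mu(B)+\frac1{8\sigma^2}\sum_{r\in\Z}\rho_r(B).
\]
We have $\rho_0\le1$ and, by~\eqref{eq:cov}, $\rho_r\le4\alpha_{|r|}$ for $r\ne0$, so that $\rho\le2$. Each $\rho_r$ is monotone. It is also superadditive: given pairs $(f,g)$ and $(f',g')$ for two disjoint sets, average the covariances of the two pairs $(f+f',g+g')$ and $(f-f',g-g')$. Finally, $\rho_r(B')-\rho_r(B)\le4\mu(B'\setminus B)$ for $B\subset B'$.

A \emph{slab} is a set $\{\bu\in(0,1]^d:x<u_j\le y\}$. By dominated convergence, its $\rho$-value is continuous in $(x,y)$. We can therefore split $(x,y]$ in two so that the two slabs have equal $\rho$-values, and by superadditivity these are at most half of the original one. Starting from $(0,1]$ and iterating, we get for each $j$ nested partitions of $(0,1]$ into $2^k$ intervals of \emph{level} $k\ge0$, whose slabs satisfy $\rho\le2^{1-k}$. Thus, if $A$ is contained in a slab of level $k$, then, for any finite set $I$ and any weights,
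\begin{equation}
\label{eq:var}
\mu(A)\le2^{1-k},\qquad
\Ex\Bigl\{\sum_{i\in I}a_i(\delta_{\bU_i}-\mu)(A)\Bigr\}^2\le\sum_{r\in\Z}\rho_r(A)\sum_{i\in I}a_i^2\le16\,\sigma^2\,2^{-k}\sum_{i\in I}a_i^2 .
\end{equation}

For $\bu\in[0,1]^d$, let $\pi_k\bu$ be obtained by rounding each coordinate down to an endpoint of an interval of level $k$. Put $R=(\bm0,\bu]$ and $R_k=(\bm0,\pi_k\bu]$. Let $\DD_k$ be the family of products of $d$ intervals, one from the partitions of each coordinate, whose largest level is $k$. It has at most $2^{d(k+1)}$ members and includes the slabs of level $k$. Each member lies in such a slab, and each point belongs to at most $(k+1)^d$ members.

Each side of $R_k$ is a disjoint union of at most one interval from each of the levels $0,\dots,k$, and omitting the one of level $k$ gives the side of $R_{k-1}$. Hence $R_k\setminus R_{k-1}$ is a disjoint union of at most $(k+1)^d$ members of $\DD_k$. The set $R\setminus R_k$ is covered by $d$ slabs of level $k$.

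The next proof uses adaptive truncation as in \citet{Oss}, with one truncation level for each block.

\begin{lem}
\label{lem:chain}
For each integer $k_0\ge0$ there is $\theta(k_0)>0$, with $\theta(0)=1$, such that, whenever $\sigma|\ba|_2\le1$ and $|\ba|_\infty\le\theta(k_0)$,
\[
\Ex\max_{l\le n}\sup_{\bu}\Bigl|\sum_{i=1}^la_i(\delta_{\bU_i}-\mu)(R\setminus R_{k_0})\Bigr|\lesssim2^{-k_0/10}.
\]
\end{lem}

\begin{proof}
By splitting $\ba$ into positive and negative parts, we may assume that $a_i\ge0$.

\emph{Blocks.} Put $\eps=2^{-k_0/4}$ and let $\theta=\theta(k_0)\le\eps$. Cut $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_J$, closing a block as soon as its mass $\sum_{i\in I_p}a_i$ reaches $\eps$. Discard a final block of mass zero. All masses are at most $2\eps$. For $p<J$, we have $|I_p|\ge\eps/\theta$ and $\eps^2\le|I_p|\sum_{i\in I_p}a_i^2$. Therefore
\[
\sum_{p<J}\alpha_{|I_p|}\le\eps^{-2}\sigma^{-2}\sup_{r\ge\eps/\theta}r\alpha_r .
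\]
Choose $\theta$ so that this is at most one; for $k_0=0$, the value $\theta=1$ does. An incomplete block contributes at most $2\eps$ to the sum in the lemma. It remains to treat the partial sums of the signed measures $Y_p$, where
\[
Y_p=\sum_{i\in I_p}a_i(\delta_{\bU_i}-\mu),\qquad Y_p^*=\sum_{i\in I_p}a_i(\delta_{\bU_i}+\mu).
\]
Note that $|Y_p|\le Y_p^*$ and that $Y_p^*$ has total mass at most $4\eps$. By~\eqref{eq:var}, for $A\in\DD_k$,
\begin{equation}
\label{eq:Y}
Y_p^*(A)\le Y_p(A)+8\cdot2^{-k},\qquad\sum_p\Ex Y_p(A)^2\le16\cdot2^{-k}.
\end{equation}

\emph{Truncation.} Let $\tau_k=16\cdot2^{-k/4}$, and let $\kappa_p$ be the least $k$ such that $Y_p^*(A)>\tau_k$ for some slab $A$ of level $k$. Then $\kappa_p>k_0$. Moreover, $\kappa_p$ is bounded by a constant, because $Y_p^*$ has an atom of size at least $\max_{i\in I_p}a_i>0$. If $\kappa_p=k$, then $Y_p(A)>\tau_k/2$ for one of the at most $d2^k$ slabs of level $k$. By Chebyshev's inequality and~\eqref{eq:Y}, $\sum_p\Pr(\kappa_p=k)\le d\,2^{k/2}$, whence
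\begin{equation}
\label{eq:kappa}
\sum_p\Pr(\kappa_p\le k)\lesssim2^{k/2}.
\end{equation}
For $k>k_0$ and $A\in\DD_k$, put
\[
Z_{p,k}(A)=\1(\kappa_p\ge k)\,Y_p(A),\qquad Z_{p,k}^*(A)=\1(\kappa_p=k)\,Y_p^*(A).
\]
The identity
\[
Y_p(R\setminus R_{k_0})=\sum_{k>k_0}\1(\kappa_p\ge k)\,Y_p(R_k\setminus R_{k-1})+\sum_{k>k_0}\1(\kappa_p=k)\,Y_p(R\setminus R_k)
\]
and the properties of $\DD_k$ give
\begin{multline}
\label{eq:chain}
\max_q\sup_{\bu}\Bigl|\sum_{p\le q}Y_p(R\setminus R_{k_0})\Bigr|\\
\le\sum_{k>k_0}\Bigl\{(k+1)^d\max_q\max_{A\in\DD_k}\Bigl|\sum_{p\le q}Z_{p,k}(A)\Bigr|+d\max_{A\in\DD_k}\sum_pZ_{p,k}^*(A)\Bigr\}.
\end{multline}

\emph{One level.} On $\{\kappa_p\ge k\}$, every $A\in\DD_k$ satisfies $Y_p^*(A)\le\tau_{k-1}$, since it lies in a slab of level $k-1$. Also, $\sum_{A\in\DD_k}Y_p^*(A)\le4(k+1)^d$. Both $Z_{p,k}$ and $Z_{p,k}^*$ therefore meet the first two hypotheses of Lemma~\ref{lem:finite} with
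\[
\tau=\tau_{k-1},\qquad b^2=4(k+1)^d\,\tau_{k-1}.
\]
They meet the third with $v\lesssim2^{-k}$. For $Z_{p,k}$ this is~\eqref{eq:Y}, while~\eqref{eq:Y} and~\eqref{eq:kappa} give $\sum_p\Ex Z_{p,k}^*(A)^2\lesssim2^{-k}+4^{-k}2^{k/2}$.

As $Y_p(A)$ is centered, $\Ex Z_{p,k}(A)=-\Ex\{\1(\kappa_p<k)Y_p(A)\}$. By the Cauchy--Schwarz inequality and~\eqref{eq:kappa},
\[
\sum_p|\Ex Z_{p,k}(A)|+\sum_p\Ex Z_{p,k}^*(A)\lesssim(2^{k/2}\,2^{-k})^{1/2}=2^{-k/4}.
\]
Lemma~\ref{lem:finite} now shows that the $k$th term in~\eqref{eq:chain} has expectation
\[
\lesssim(k+1)^d\bigl\{(k+1)2^{-k/4}+2^{-3k/4}+(k+1)^{d/2}2^{-k/8}\bigr\}\lesssim2^{-k/10}.
\]
Summation over $k>k_0$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Let $|\ba|_2=1$ and $\Lambda=\Lambda(\ba)$. The set $R_0$ is empty or equal to $(0,1]^d$, so Lemma~\ref{lem:chain} with $k_0=0$, applied to $\ba/\sigma$, gives $\Ex\Lambda\lesssim\sigma$. We pass to second moments by the stopping argument of \citet{HJ}.

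For $x\ge1$, form blocks $I_1,\dots,I_J$ as above, now closing a block when its mass $\sum|a_i|$ reaches $x$. All masses are at most $2x$. Call an interval $I$ \emph{large} if $\sup_{\bu}|\sum_{i\in I}a_i\{\1(\bU_i\le\bu)-C(\bu)\}|>x$. Let $A_p$ be the event that $p$ is the least index for which $I_1\cup\dots\cup I_p$ contains a large interval. Let $B_p$ be the event that $I_{p+2}\cup\dots\cup I_J$ contains one. On $A_p\setminus B_p$, we have $\Lambda\le x+4x+x$. Hence
\begin{equation}
\label{eq:HJ}
\Pr(\Lambda>6x)\le\sum_{p\le J-2}\Pr(A_p\cap B_p)\le\Pr(\Lambda>x)^2+\sum_{p<J}\alpha_{|I_p|}.
\end{equation}
The last sum equals $\sum_{r\ge1}(\alpha_r-\alpha_{r+1})N_r(x)$, where $N_r(x)$ is the number of $p<J$ with $|I_p|\le r$. By the Cauchy--Schwarz inequality, $N_r(x)=0$ for $r<x^2$. A block of length at most $r$ lies in one of the windows $(qr,(q+2)r]$, $q\ge0$. The masses $w_q$ of these windows satisfy $\sum_qw_q^2\le4r$, and $xN_r(x)\le\sum_qw_q\1(w_q\ge x)$. Thus $\int_1^\infty xN_r(x)\,\dd x\le4r$. Using $x\Pr(\Lambda>x)\le\Ex\Lambda$, we deduce from~\eqref{eq:HJ} that, for $y\ge1$,
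\[
\int_y^\infty x\Pr(\Lambda>6x)\,\dd x\le\Ex\Lambda\cdot\Ex(\Lambda-y)_++4\sum_{r\ge y^2}r(\alpha_r-\alpha_{r+1}).
\]
Since $\sum_rr(\alpha_r-\alpha_{r+1})=\sum_r\alpha_r$, the choice $y=1$ gives $\Ex\Lambda^2\lesssim\sigma^2$. Then $\Ex(\Lambda-y)_+\lesssim\sigma^2/y$, so the right-hand side tends to zero as $y\to\infty$, uniformly in $n$ and $\ba$. This is the uniform integrability.
\end{proof}

\section{Proof of Propositions~\ref{prop:weak} and~\ref{prop:proc}}
\label{app:weak}

Drop $n$ from the notation of the multipliers, put $\xi_i^{(0)}=1$ and, for $m=0,\dots,M$, let
\[
\B_n^{(m)}(s,t,\bu)=\frac1{\sqrt n}\sum_{i=k}^l\xi_i^{(m)}\{\1(\bU_i\le\bu)-C(\bu)\}.
\]
Thus $\B_n^{(0)}=\B_n$. By \emph{equicontinuous} we mean asymptotically uniformly equicontinuous in probability for the Euclidean distance. A quantity depending on $n$ and $\eta$ is \emph{negligible} if it tends to zero in probability as $n\to\infty$ followed by $\eta\downarrow0$. The case $M=0$ of the next lemma uses only Condition~\ref{cond:mix} and gives Proposition~\ref{prop:weak}(i).

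\begin{lem}
\label{lem:mult}
Under Condition~\ref{cond:mult}, the processes $\B_n^{(0)},\dots,\B_n^{(M)}$ are equicontinuous and converge jointly to independent copies of $\B_C$.
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $\Lambda_I^{(m)}=\Lambda(\ba)$ with $a_i=\xi_i^{(m)}\1(i\in I)$. Conditioning on the multipliers gives
\begin{equation}
\label{eq:second}
\Ex(\Lambda_I^{(m)})^2\lesssim\sigma^2|I| .
\end{equation}
The variables $(\Lambda_I^{(m)})^2/|I|$ are also uniformly integrable. Indeed, write them as $YZ$ with $Y=|I|^{-1}\sum_{i\in I}(\xi_i^{(m)})^2$, and use
\[
YZ\,\1(YZ>K^2)\le YZ\,\1(Z>K)+YZ\,\1(Y>K).
\]
Given the multipliers, Proposition~\ref{prop:max} applies to $Z$, and the variables $Y$ are uniformly integrable by (N1).

\emph{Equicontinuity in time.} Cut $\{1,\dots,n\}$ into $J\le n$ intervals $I_p$ whose lengths differ by at most one. For every $\eps>0$, uniform integrability shows that $\sum_p\Pr(\Lambda_{I_p}^{(m)}>\eps\sqrt n)\to0$ as $J\to\infty$, uniformly in $n\ge J$.

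\emph{Equicontinuity in space.} By (N1), $\max_i|\xi_i^{(m)}|=\op(\sqrt n)$. For fixed $K$ and $k_0$, the weights $a_i=\xi_i^{(m)}/(K\sigma\sqrt n)$ therefore satisfy the hypotheses of Lemma~\ref{lem:chain} with probability at least $1-K^{-2}-o(1)$. Hence
\[
\limsup_{n\to\infty}\Pr\Bigl\{\sup_{s,t,\bu}|\B_n^{(m)}(s,t,\bu)-\B_n^{(m)}(s,t,\pi_{k_0}\bu)|>\eps\Bigr\}\lesssim K^{-2}+K\sigma2^{-k_0/10}/\eps ,
\]
which can be made arbitrarily small. This controls the oscillation on the half-open cells of the grid. Almost surely no $U_{ij}$ is a grid point, so the control extends to the closed cells. Two sufficiently close points lie in closed cells that meet.

\emph{Finite-dimensional distributions.} Fix a linear combination of finitely many values $\B_n^{(m)}(0,s,\bu)$, $0\le m\le M$. Choose integers $g_n>\ell_n$ with $g_n\to\infty$ and $g_n=o(n)$. Then choose $J_n\to\infty$ so slowly that $J_n(g_n/n+\alpha_{g_n})\to0$. Cut $\{1,\dots,n\}$ into $J_n$ intervals as above and delete the last $g_n$ indices of each. By~\eqref{eq:second}, the deleted terms sum to $\op(1)$.

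Let $W_p$ be the contribution of what remains of the $p$th interval. Repeated use of~\eqref{eq:cov}, given the multipliers $\xi$, yields for $x\in\R$
\[
\Bigl|\Ex\Bigl(\prod_pe^{\mathrm ixW_p}\Bigm|\xi\Bigr)-\prod_p\Ex(e^{\mathrm ixW_p}\mid\xi)\Bigr|\le16J_n\alpha_{g_n}\to0 .
\]
By (N2), the factors of the last product are independent. We may thus treat the centered variables $W_p$ as independent. The variables $J_nW_p^2$ are uniformly integrable, so Lindeberg's condition holds.

It remains to identify the limit of $\sum_p\Ex W_p^2$. Terms with different $m$ are uncorrelated. For equal $m$, expand the covariance of the terms at $(s,\bu)$ and $(t,\bv)$ according to the lag $r$. For fixed $r$, there are $n\min(s,t)+o(n)$ pairs of indices in a common interval, and never more than $n$. Each contributes
\[
n^{-1}\Ex(\xi_0^{(m)}\xi_r^{(m)})\cov\{\1(\bU_0\le\bu),\1(\bU_r\le\bv)\}.
\]
The expectation is bounded by one. Under (N3) it tends to one, by the triangle inequality in $L^2$, and for independent data only $r=0$ matters. Dominated convergence gives the covariance of $\Z_C$. Theorems~1.5.4 and~1.5.7 and Addendum~1.5.8 of \citet{VW} now give weak convergence to a limit with continuous trajectories.
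\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}(ii) and (iii)]
For $\bu\in[0,1]^d$, define $\bV=\bV_{k:l}(\bu)$ as follows: $V_j$ is the largest of $U_{kj},\dots,U_{lj}$ at which $H_{k:l,j}\le u_j$, and $V_j=0$ if there is none. Almost surely, for $k\le i\le l$,
\begin{equation}
\label{eq:V}
\1(\hat{\bU}_i^{k:l}\le\bu)=\1(\bU_i\le\bV),\qquad0\le u_j-H_{k:l,j}(V_j)\le\frac{T_{k:l}}{l-k+1}.
\end{equation}
Now $T_{1:n}/\sqrt n$ is a jump of $\B_n(0,1,\cdot)$, hence $\op(1)$. With $\lambda=\lambda_n(s,t)$, it follows that, uniformly,
\begin{equation}
\label{eq:Vu}
\sqrt n\,\lambda\,(\bV-\bu)=-\B_n^\sharp(s,t,\bV)+\op(1).
\end{equation}
In particular, $\bV-\bu=\op(1)$ uniformly over $t-s\ge\eta$. The supremum of $|\B_n^{(m)}|$ over $t-s<\eta$ is negligible. By equicontinuity, uniformly on $\Delta\times[0,1]^d$,
\begin{equation}
\label{eq:sub}
\B_n^{(m)}(s,t,\bV)=\B_n^{(m)}(s,t,\bu)+\op(1),
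\end{equation}
and likewise for the margins. By~\eqref{eq:V}, $\Cb_n(s,t,\bu)=\B_n(s,t,\bV)+\sqrt n\,\lambda\{C(\bV)-C(\bu)\}$. Since $C$ is Lipschitz, \eqref{eq:Vu} and~\eqref{eq:sub} give~\eqref{eq:rep}.

Changing one coordinate at a time, write the second term of~\eqref{eq:rep} as $-\sum_jq_j\B_n(s,t,\bu^{(j)})$, with difference quotients $q_j\in[0,1]$. Under Condition~\ref{cond:pd}, $q_j=\dot C_j(\bu)+\op(1)$ uniformly on the set where $t-s\ge\eta$ and $\eta\le u_j\le1-\eta$. The supremum of $|\B_n(s,t,\bu^{(j)})|$ outside this set is negligible, because the process is equicontinuous and vanishes when $s=t$ or $u_j\in\{0,1\}$. This proves~(iii).
\end{proof}

We record some consequences, which hold for every copula. By~\eqref{eq:rep}, $\|\Cb_n\|_\infty=\Op(1)$. Since $\B_n(s,t,\bu^{(j)})=0$ for $u_j\notin(0,1)$, formula~\eqref{eq:rep} extends to $\bu\in\R^d$. Put $\bm w_n=\B_n^\sharp(s,t,\bu)/\lambda_n(s,t)$. Uniformly over $t-s\ge\eta$, $\bu\in[0,1]^d$ and $\bz$ in a bounded set, equicontinuity then gives
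\begin{equation}
\label{eq:local}
\sqrt n\,C_{k:l}\Bigl(\bu+\frac{\bz}{\sqrt n}\Bigr)=\sqrt n\,C(\bv)+\frac{\B_n(s,t,\bu)}{\lambda_n(s,t)}+\op(1),\qquad\bv=\bu+\frac{\bz-\bm w_n}{\sqrt n}.
\end{equation}
On this range, $\sqrt n\,h$ is bounded away from zero and infinity. If also $\eta\le u_j\le1-\eta$ and $\bu+\bz/\sqrt n\in[0,1]^d$, then, uniformly,
\begin{equation}
\label{eq:deriv}
\dot C_{j,k:l}\Bigl(\bu+\frac{\bz}{\sqrt n}\Bigr)=\frac{C(\bv+h\bm e_j)-C(\bv-h\bm e_j)}{2h}+\op(1).
\end{equation}
Finally, by~\eqref{eq:V}, the numerator of $\dot C_{j,k:l}$ exceeds its denominator by at most $T_{k:l}/(l-k+1)$, and the denominator is at least $h$. Hence, for all $k\le l$,
\begin{equation}
\label{eq:bound}
0\le\dot C_{j,k:l}\le1+2T_{k:l}/\sqrt{l-k+1}.
\end{equation}
The right-hand side is $1+\op(1)$ uniformly over $t-s\ge\eta$.

\begin{proof}[Proof of Proposition~\ref{prop:proc}(i)]
Fix $m\ge1$, write $\xi_i=\xi_i^{(m)}$, and let $\bar\xi_I$ be the mean of the multipliers over an interval $I$. With $I=\{k,\dots,l\}$, \eqref{eq:V} gives
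\begin{align}
\hat\B_n^{(m)}(s,t,\bu)&=\B_n^{(m)}(s,t,\bV_{1:n}(\bu))-\lambda_n(s,t)\,\bar\xi_I\,\B_n(0,1,\bV_{1:n}(\bu)),\nonumber\\
\check\B_n^{(m)}(s,t,\bu)&=\B_n^{(m)}(s,t,\bV_{k:l}(\bu))-\bar\xi_I\,\B_n(s,t,\bV_{k:l}(\bu)).\label{eq:checkB}
\end{align}
The first terms on the right are $\B_n^{(m)}(s,t,\bu)+\op(1)$ uniformly, as in~\eqref{eq:sub}. We show that the second terms are uniformly $\op(1)$, so that
\begin{equation}
\label{eq:equiv}
\|\hat\B_n^{(m)}-\B_n^{(m)}\|_\infty+\|\check\B_n^{(m)}-\B_n^{(m)}\|_\infty=\op(1).
\end{equation}
The claim then follows from Lemma~\ref{lem:mult}.

The variance of $n^{-1}\sum_{i\le ns}\xi_i$ is at most $(2\ell_n+1)/n\to0$. Moreover, $n^{-1}\sum_{i\in I}|\xi_i|\le(|I|/n)^{1/2}(n^{-1}\sum_{i\le n}\xi_i^2)^{1/2}$. Using a finite grid of values of $s$, we get
\begin{equation}
\label{eq:lln}
\max_In^{-1}|I|\,|\bar\xi_I|=\op(1).
\end{equation}
This settles the case of $\hat\B_n^{(m)}$.

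For $\check\B_n^{(m)}$, we claim that, for every interval $I_0\subset\{1,\dots,n\}$ and every $y>0$,
\begin{equation}
\label{eq:center}
\Ex\max_{I\subset I_0}\bigl\{|\bar\xi_I|\,\1(|\bar\xi_I|>2y)\,\Lambda_I^{(0)}\bigr\}^2\lesssim\sigma^2|I_0|\,\Ex\{\xi_0^2\,\1(|\xi_0|>y)\},
\end{equation}
the maximum being over intervals. We use the covering argument of the Hardy--Littlewood maximal inequality. For $p\ge0$, put $y_p=2^py$, and let $E_p$ be the union of the intervals $I\subset I_0$ with $|\bar\xi_I|>2y_p$. Each such interval satisfies $y_p|I|\le\sum_{i\in I}|\xi_i|\1(|\xi_i|>y_p)$, and a minimal subcover of $E_p$ covers each index at most twice. Hence
\[
\Ex|E_p|\le2y_p^{-1}|I_0|\Ex\{|\xi_0|\1(|\xi_0|>y_p)\}.
\]
If $2y_p<|\bar\xi_I|\le4y_p$, then $|\bar\xi_I|\Lambda_I^{(0)}\le4y_p\Lambda_{E_p}^{(0)}$. The sets $E_p$ are independent of the data. By Proposition~\ref{prop:max}, the left-hand side of~\eqref{eq:center} is therefore $\lesssim\sigma^2\sum_py_p^2\Ex|E_p|$. Since $\sum_py_p\1(|\xi_0|>y_p)\le2|\xi_0|\1(|\xi_0|>y)$, the claim follows.

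Now split the intervals in $\max_In^{-1/2}|\bar\xi_I|\Lambda_I^{(0)}$ into three groups. Those with $|\bar\xi_I|>2y$ contribute little for large $y$, uniformly in $n$, by~\eqref{eq:center} and (N1). For fixed $y$, those with $|\bar\xi_I|\le2y$ and $|I|<\eta n$ give a negligible contribution, by equicontinuity. Those with $|I|\ge\eta n$ contribute $\op(1)$, by~\eqref{eq:lln}. This proves~\eqref{eq:equiv}.
\end{proof}

Before turning to part~(ii), we show that, for every copula,
\begin{equation}
\label{eq:ends}
\sup_{s\le\eta}\bigl\{\|\check\Cb_n^{(m)}(0,s,\cdot)\|_\infty+\|\check\Cb_n^{(m)}(1-s,1,\cdot)\|_\infty\bigr\}\quad\text{is negligible.}
\end{equation}
The two terms are treated alike, so consider the first. For $N=2^p\le n$, let $A_N=\Lambda^{(0)}_{\{1,\dots,N\}}$ and $B_N=\sqrt n\max_{l\le N}\|\check\B_n^{(m)}(0,l/n,\cdot)\|_\infty$. By~\eqref{eq:second}, \eqref{eq:checkB} and~\eqref{eq:center} with $y=1$, both have second moments $\lesssim\sigma^2N$. For $N/2<l\le N$, we have $T_{1:l}\le2A_N$, so that~\eqref{eq:bound} gives
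\[
\|\check\Cb_n^{(m)}(0,l/n,\cdot)\|_\infty\lesssim(1+A_N/\sqrt N)\,B_N/\sqrt n .
\]
The right-hand side has mean $\lesssim\sigma^2\sqrt{N/n}$. For $\eta\le1/2$, the sum of these means over $2^p\le2\eta n$ is $\lesssim\sigma^2\sqrt\eta$, and~\eqref{eq:ends} follows.

\begin{proof}[Proof of Proposition~\ref{prop:proc}(ii)]
Let $\Cb_n^{(m)}(s,t,\bu)=\B_n^{(m)}(s,t,\bu)-\sum_j\dot C_j(\bu)\B_n^{(m)}(s,t,\bu^{(j)})$. By Lemma~\ref{lem:mult} and Proposition~\ref{prop:weak}(iii), $\Cb_n^{(m)}$ is valid for $\Cb_n$.

Restrict first to $t-s\ge\eta$. By~\eqref{eq:deriv} with $\bz=\bm0$ and Condition~\ref{cond:pd}, $\dot C_{j,k:l}$ is uniformly consistent as long as $u_j$ stays away from $0$ and $1$. For $u_j$ near these values, $\B_n^{(m)}(s,t,\bu^{(j)})$ is uniformly small and~\eqref{eq:bound} applies. In view of~\eqref{eq:equiv}, $\check\Cb_n^{(m)}-\Cb_n^{(m)}=\op(1)$ uniformly over $t-s\ge\eta$. As $\hat\Cb_n^{(m)}$ involves only $\dot C_{j,1:n}$, the same argument gives $\|\hat\Cb_n^{(m)}-\Cb_n^{(m)}\|_\infty=\op(1)$. Together with~\eqref{eq:ends}, this proves the claims on $\hat\Cb_n^{(m)}$, $\hat\D_n^{(m)}$ and $\check\D_n^{(m)}$.

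For $\check\Cb_n^{(m)}$, we must also treat all $t-s<\eta$. Put $N=l-k+1$. If $N\ge T_{1:n}^2$, then $\dot C_{j,k:l}\le3$ by~\eqref{eq:bound}, and the supremum of $|\check\B_n^{(m)}|$ over $t-s<\eta$ is negligible. If $N<T_{1:n}^2$, then $\dot C_{j,k:l}\le3T_{1:n}/\sqrt N$ and $|\check\B_n^{(m)}|\le N\max_i|\xi_i|/\sqrt n$. Their product is at most $3T_{1:n}^2\max_i|\xi_i|/\sqrt n$, which is $\op(1)$ by~\eqref{eq:ties}.
\end{proof}

We finally check the remarks on~\eqref{eq:ties}. Without ties, $T_{1:n}=1$ and (N1) suffices. In general, summing over the slabs of level $k$ in direction $j$ and using the superadditivity of $\rho_r$ gives $\Pr(U_{0j}=U_{rj})\le4\alpha_r+2^{1-k}$ for every $k$. Hence $\Pr(T_{1:n}>q)\le4dn\sum_{r\ge q}\alpha_r$. If $\alpha_r=O(r^{-6})$ and the multipliers have bounded moments of all orders, then $T_{1:n}=\Op(n^{1/5})$ and $\max_i|\xi_i|=\op(n^{1/10})$, so that~\eqref{eq:ties} holds.

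\section{Proof of Propositions~\ref{prop:ae} and~\ref{prop:all}}

Let $\A_n^{(m)}(s,\bu)=\B_n^{(m)}(0,s,\bu)-\lambda_n(0,s)\B_n^{(m)}(0,1,\bu)$ for $m=0,\dots,M$. By Lemma~\ref{lem:mult}, these processes converge jointly to independent copies of $\A(s,\bu)=\Z_C(s,\bu)-s\Z_C(1,\bu)$. The limit lies in the separable space $\CC_0$ of continuous functions on $[0,1]^{d+1}$ that vanish for $s\in\{0,1\}$.

Write $\Psi_n=\Psi_n^C$. The maps $\Phi_n=\Psi_n$ have the following properties.
\begin{enumerate}[({P}1)]
\item $\Phi_n(0)=0$ and $|\Phi_n(f)(s,\bu)-\Phi_n(g)(s,\bu)|\le(d+1)\|f(s,\cdot)-g(s,\cdot)\|_\infty$.
\item For $f\in\CC_0$, $\lim_{\eta\downarrow0}\limsup_n\sup_{|s-s'|\le\eta}\|\Phi_n(f)(s,\cdot)-\Phi_n(f)(s',\cdot)\|_\infty=0$.
\end{enumerate}
Indeed, (P1) follows from the Lipschitz property of $C$. For $s$ near $0$ or $1$, (P2) follows from (P1). Elsewhere, the second term of~\eqref{eq:Psi} is Lipschitz in $(\lambda,f^\sharp)$, uniformly in $n$ and $\bu$, because $f^\sharp$ is bounded and $\lambda$ stays away from $0$ and $1$.

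\begin{lem}
\label{lem:int}
Let $\Phi_n$ be nonrandom maps on the bounded Borel functions on $[0,1]^{d+1}$ that satisfy (P1) and (P2). Then $\|\Phi_n(\A_n^{(m)})\|_{H_{1:n}}=\|\Phi_n(\A_n^{(m)})\|_C+\op(1)$.
\end{lem}

\begin{proof}
By~\eqref{eq:cov}, $\int g\,\dd H_{1:n}$ has variance at most $8\sigma^2\|g\|_\infty^2/n$ for every bounded Borel function $g$. Apply this to $g=\Phi_n(f)(s,\cdot)^2$ for finitely many $s$. By (P2), the claim holds with any fixed $f\in\CC_0$ in place of $\A_n^{(m)}$. Given $\eps>0$, weak convergence provides a finite subset of $\CC_0$ within distance $\eps$ of which $\A_n^{(m)}$ lies with probability at least $1-\eps$, for all large $n$. By (P1), both sides of the claim are $(d+1)$-Lipschitz functions of $\A_n^{(m)}$, and the result follows.
\end{proof}

Put $\hat{\bu}=(H_{1:n,j}(u_j))_{j=1}^d=\bu+\B_n^\sharp(0,1,\bu)/\sqrt n$. For every function $g$,
\begin{equation}
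\label{eq:change}
\int g(\bu)\,\dd C_{1:n}(\bu)=\int g(\hat{\bu})\,\dd H_{1:n}(\bu).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
\emph{The statistic.} Let $\lambda=\lambda_n(0,s)$. Insert~\eqref{eq:rep}, evaluated at $\hat{\bu}$, into~\eqref{eq:Dn}. The terms $C(\hat{\bu})$ cancel. By equicontinuity and the Lipschitz property of $C$, we may replace $\hat{\bu}$ by $\bu$ in the arguments of $\B_n$ and $\B_n^\sharp$. For $0<\lambda<1$,
\[
\B_n(0,1,\cdot)-\frac{\B_n(0,s,\cdot)}{\lambda}=-\frac{\A_n^{(0)}(s,\cdot)}{\lambda},\qquad
\B_n(0,1,\cdot)-\frac{\B_n(s,1,\cdot)}{1-\lambda}=\frac{\A_n^{(0)}(s,\cdot)}{1-\lambda}.
\]
We obtain, uniformly in $(s,\bu)$,
\begin{equation}
\label{eq:D0}
\D_n(s,\hat{\bu})=\Psi_n(\A_n^{(0)})(s,\bu)+\op(1).
\end{equation}

\emph{The replicates.} We claim that, uniformly in $(s,\bu)$,
\begin{equation}
\label{eq:Dm}
\breve\D_n^{(m)}(s,\hat{\bu})=\Psi_n(\A_n^{(m)})(s,\bu)+\op(1).
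\end{equation}
By~\eqref{eq:equiv}, $\hat\A_n^{(m)}(s,\hat{\bu})=\A_n^{(m)}(s,\bu)+\op(1)$ uniformly, and likewise for the margins. Formula~\eqref{eq:local} for the full sample, with $\bz+\bm w_n$ in place of $\bz$, reads
\[
\sqrt n\,C_{1:n}(\hat{\bu}+\bz/\sqrt n)=\sqrt n\,C(\bu+\bz/\sqrt n)+\B_n(0,1,\bu)+\op(1),
\]
uniformly in $\bu$ and bounded $\bz$. The term $\B_n(0,1,\bu)$ cancels in~\eqref{eq:Psi}, which proves~\eqref{eq:Dm} on $\eta\le s\le1-\eta$. For the other values of $s$, both processes in~\eqref{eq:Dm} have negligible suprema, by (P1) and the bound $|\Psi_n^{C_{1:n}}(f)-\Psi_n(f)|\le2\lambda(1-\lambda)\|\Cb_n\|_\infty$.

\emph{Convergence.} Put $\Theta_n(f)=\|\Psi_n(f)\|_C$. By~\eqref{eq:change}--\eqref{eq:Dm} and Lemma~\ref{lem:int},
\begin{equation}
\label{eq:Theta}
S_n=\Theta_n(\A_n^{(0)})^2+\op(1),\qquad\breve S_n^{(m)}=\Theta_n(\A_n^{(m)})^2+\op(1).
\end{equation}
The maps $\Theta_n$ are $(d+1)$-Lipschitz and vanish at zero. By a diagonal argument, every subsequence has a further one along which $\Theta_n$ converges pointwise on $\CC_0$ to some $\Theta$. Then $\Theta_n(f_n)\to\Theta(f)$ whenever $f_n\to f\in\CC_0$. By the extended continuous mapping theorem \citep[Theorem~1.11.1]{VW}, $(S_n,\breve S_n^{(1)},\dots,\breve S_n^{(M)})$ converges along it to independent copies $Y_0,\dots,Y_M$ of $\Theta(\A)^2$.

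If $\breve p_n(\eps)\le\gamma$, then at most $\ip{M\gamma}$ replicates strictly exceed $S_n-\eps$. This condition defines a closed set. For the limit vector, it implies that $Y_m\ge Y_0$ for at most $\ip{M\gamma}$ indices $m\ge1$. By exchangeability, the latter event has probability at most $(\ip{M\gamma}+1)/(M+1)$, with equality if $Y_0$ has a continuous law. By the portmanteau theorem, it only remains to prove this continuity under Condition~\ref{cond:nd}.

\emph{Absence of atoms.} The process $\A(1/2,\cdot)$ is distributed as $\B_C(0,1,\cdot)/2$. Let $\zeta\ne0$ be the residual of $\A(1/2,\bu_0)$ after orthogonal projection on the closed span of the variables $\A(1/2,\bu^{(j)})$. Put $g(s,\bu)=\Ex\{\zeta\A(s,\bu)\}/\Ex\zeta^2$. Then $g\in\CC_0$, and the product form of the covariance gives
\[
g(s,\bu)=2\min(s,1-s)\,g(1/2,\bu),\qquad g^\sharp=\bm0,\qquad g(1/2,\bu_0)=1 .
\]
In particular, $\int g(1/2,\cdot)^2\,\dd C>0$. The process $\A-\zeta g$ is independent of the Gaussian variable $\zeta$. It therefore suffices to show that, for each $f\in\CC_0$, the function $\phi(x)=\Theta(f+xg)^2$ takes every value at most twice.

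Since $g^\sharp=\bm0$, we have $\Psi_n(f+xg)=\Psi_n(f)+xg$. Thus $\phi$ is the limit of the convex functions $\phi_n(x)=\|\Psi_n(f)+xg\|_C^2$, and we need only exclude that $\phi$ equals a constant $c$ on some interval $[x-y,x+y]$, $y>0$. For every $s$, the parallelogram law gives
\[
\int\Psi_n(f+xg)(s,\cdot)^2\,\dd C+y^2\int g(s,\cdot)^2\,\dd C\le\tfrac12\{\phi_n(x-y)+\phi_n(x+y)\}\to c .
\]
The choice $s=1/2$ shows that $c>0$. Next, choose $s_n$ so that the first integral tends to $\phi(x)=c$. Then the second integral tends to zero, so $\min(s_n,1-s_n)\to0$. By (P1), the first integral then tends to zero as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ae}]
(i) Let $L(f)(s,\bu)=f(s,\bu)-\sum_j\dot C_j(\bu)f(s,\bu^{(j)})$. This map satisfies (P1) and (P2), and $S=\|L(\A)\|_C^2$. If $f\in\CC_0$ and $C$ is differentiable at $\bu\in(0,1)^d$, then $\Psi_n(f)(s,\bu)\to L(f)(s,\bu)$ uniformly in $s$; for $s$ near $0$ or $1$, use (P1). By dominated convergence, $\Theta_n(f)\to\|L(f)\|_C$ along the full sequence.

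Given $\eps>0$, Egorov's theorem provides a compact set $E\subset(0,1)^d$ with $\mu(E)>1-\eps$ on which the remainder in the first-order expansion of $C$ is uniform. By~\eqref{eq:deriv}, $\dot C_{j,k:l}(\hat{\bu})=\dot C_j(\bu)+\op(1)$ uniformly over $\bu\in E$ and $t-s\ge\eta$. The proportion of the $\bU_i$ outside $E$ has mean less than $\eps$, and~\eqref{eq:bound} applies to them. Hence
\[
\sup_{t-s\ge\eta}\int\{\dot C_{j,k:l}(\hat{\bu})-\dot C_j(\bu)\}^2\,\dd H_{1:n}(\bu)=\op(1).
\]
With~\eqref{eq:equiv}, \eqref{eq:ends} and~\eqref{eq:change}, this shows that both $\hat S_n^{(m)}$ and $\check S_n^{(m)}$ equal $\|L(\A_n^{(m)})\|_{H_{1:n}}^2+\op(1)$. Conclude by Lemma~\ref{lem:int}, \eqref{eq:Theta} and the extended continuous mapping theorem.

(ii) The copula is smooth off the diagonal. At $(x,x)$, $0<x<1$, its directional derivative is
\[
\bz\mapsto(\tfrac14+\tfrac x2)(z_1+z_2)-\tfrac14|z_1-z_2| .
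\]
Define $L$ as above, but with $\dot C_j(x,x)=1/4+x/2$. For the full sample and $\bz=\bm w_n$, formula~\eqref{eq:deriv} has $\bv=\bu$. So $\dot C_{j,1:n}(\hat{\bu})$ is, up to $\op(1)$, the symmetric difference quotient at $\bu$, which converges to $\dot C_j(\bu)$ at every $\bu\in(0,1)^2$. As in~(i), we get $\hat S_n^{(m)}\leadsto\|L(\A)\|_C^2$. On the other hand, $\Psi_n(f)(s,\bu)\to\{L(f)+Q(f)\}(s,\bu)$, uniformly in $s$, where
\[
Q(f)(s,\bu)=\tfrac14(2s-1)\,|f(s,\bu^{(1)})-f(s,\bu^{(2)})|\,\1(u_1=u_2).
\]
By~\eqref{eq:Theta}, $S_n\leadsto\|L(\A)+Q(\A)\|_C^2$. Since $L$ is odd and $Q$ is even,
\begin{multline*}
\tfrac12\bigl\{\|L(f)+Q(f)\|_C^2+\|L(-f)+Q(-f)\|_C^2\bigr\}\\
\ge\sup_s\int\{L(f)^2+Q(f)^2\}(s,\cdot)\,\dd C\ge\|L(f)\|_C^2 .
\end{multline*}
Consider $f_0(s,\bu)=\{\min(s,1/4)-s/4\}\,g(\bu)$, where
\[
g(\bu)=\cov\{\1(\bU_0\le\bu),\,\1(U_{01}\le1/2)-\1(U_{02}\le1/2)\}.
\]
We have $g(1/2,1)=1/8=-g(1,1/2)$. The integral of $L(f_0)^2$ is largest at $s=1/4$, where that of $Q(f_0)^2$ is positive. The last inequality is thus strict on a neighborhood of $f_0$. The function $f_0$ is the covariance of $\A$ with $\A(1/4,(1/2,1))-\A(1/4,(1,1/2))$, so it belongs to the Cameron--Martin space of $\A$ and hence to its support. As $\A$ and $-\A$ have the same law, the limit of $S_n$ has a strictly larger mean than the limit of $\hat S_n^{(m)}$. Both means are finite because $\A$ is Gaussian.
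\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

\emph{A convex minorant.} By Cauchy's condensation test, $\min\{c_r,1/(2r)\}$ is not summable, so we may assume that $c_r\le1/(2r)$. Let $r_1=1$ and let $r_{p+1}$ be the least $r$ with $c_r\le c_{r_p}/2$. The sequence
\[
b_r=\tfrac14\sum_{p\ge1}c_{r_p}(1-r/r_{p+1})_+
\]
is convex and decreases to zero. For $r_p\le r<r_{p+1}$, we have $b_r\le c_{r_p}/2\le c_r$. Moreover, $\sum_rb_r=\frac18\sum_pc_{r_p}(r_{p+1}-1)\ge\frac18\sum_rc_r=\infty$.

\emph{The series.} Let $(L_i)_{i\in\Z}$ be i.i.d.\ nonnegative integers with $\Pr(L_0\ge r)=b_r-b_{r+1}$ for $r\ge1$. Then $\Ex L_0=b_1\le1/2$ and $\Ex L_0^2\ge\sum_rb_r=\infty$. Let $(\omega_i)$ be an independent sequence of independent random signs, and put
\[
\tau_t=\min\{i\le t:i+L_i\ge t\},\qquad\eps_t=\omega_{\tau_t}.
\]
The minimum exists by the Borel--Cantelli lemma. Let $\Pi$ be the independence copula and $g(\bu)=\prod_ju_j(1-u_j)$ on $[0,1]^d$, so that $\Pi\pm g$ are copulas. Using further i.i.d.\ randomization, draw $\bX_t=\bU_t$ from $\Pi+\eps_tg$. The sequence is strictly stationary with copula $\Pi$, and each component series is i.i.d.\ uniform.

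The event $\{i+L_i\ge r\text{ for some }i\le0\}$ has probability at most $b_r$. Outside it, $(\bX_t)_{t\ge r}$ coincides with a sequence built only from variables with positive indices, which is independent of $(\bX_t)_{t\le0}$. Hence $\alpha_r\le b_r\le c_r$.

\emph{The statistic.} Let $\{k,\dots,l\}$ be either half of the sample, or all of it. Since the component series are i.i.d., \eqref{eq:V} gives $\|C_{k:l}-H_{k:l}\|_\infty=\Op(n^{-1/2})$. Given the signs, the observations form two i.i.d.\ samples. Therefore $\|H_{k:l}-\Pi-\bar\eps_{k:l}\,g\|_\infty=\Op(n^{-1/2})$, where $\bar\eps_{k:l}$ is the mean of $\eps_k,\dots,\eps_l$. By ergodicity, $\int g^2\,\dd C_{1:n}\to\int g^2\,\dd\Pi>0$ in probability. With $\lambda=\lambda_n(0,1/2)$, we also get $\|\D_n(1/2,\cdot)-W_ng\|_\infty=\Op(1)$, where
\[
W_n=\frac1{\sqrt n}\Bigl\{(1-\lambda)\sum_{1\le t\le n/2}\eps_t-\lambda\sum_{n/2<t\le n}\eps_t\Bigr\}.
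\]
Given $(L_i)$, this is a linear combination of the independent signs $\omega_i$. Let $v_n$ be its conditional variance. If $\tau_i=i$, then $\tau_t=i$ exactly for $i\le t\le i+L_i$. For every $K$, the ergodic theorem thus gives, almost surely,
\[
v_n\ge\frac1{4n}\sum_{1\le i\le n/2-K}\1(\tau_i=i)\,L_i^2\,\1(L_i\le K)\to\tfrac18\Pr(\tau_0=0)\,\Ex\{L_0^2\,\1(L_0\le K)\}.
\]
Since $\Pr(\tau_0=0)\ge1-b_1\ge1/2$, we find that $v_n\to\infty$ almost surely. By the Paley--Zygmund inequality, $\Pr(W_n^2\ge v_n/4)\ge3/16$. Consequently, $\liminf_n\Pr(S_n>x)\ge3/16$ for every $x$. \qed

\end{document}
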